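\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{mathtools}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\ugd}{\underline{\mathrm{gd}}\,}

\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\cd}{cd}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition} \newtheorem{definition}[equation]{Definition}

\numberwithin{equation}{section}

\title[Regularity and Dimension of Pseudomanifolds]{Regularity and Dimension of Pseudomanifolds and Cube Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
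We show that the Leray number of a pseudomanifold over an arbitrary field, that is, the regularity of its Stanley--Reisner ring, tends to infinity with the dimension. The lower bound is a square root in general and is linear for flag complexes. It holds for all pure complexes without free ridges, and comes from an inequality between the v-number, dimension and regularity of any unmixed squarefree monomial ideal. For flag complexes we also bound the difference between dimension and regularity, sharply up to a doubly logarithmic factor. Finally, we give lower bounds for the rational cohomological dimensions of the corresponding Coxeter groups and cubulated groups. Whether the Leray numbers of an arbitrary complex over two fields bound each other is not decided here.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $L$ be a finite simplicial complex and $F$ a field. The \emph{Leray number} of $L$ over $F$ is
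\begin{align*}
	\lambda_F (L) \defeq \max \{ i + 1 : \widetilde{H}_i (\Lk \sigma ; F) \neq 0 \text{ for some face } \sigma \text{ of } L \},
\end{align*}
where $\sigma$ may be empty. We will use two other descriptions of this number. The second is a consequence of Hochster's formula.

\begin{thm}\label{thm:hochster}
\textup{[See \cite{KalMes}]} The number $\lambda_F (L)$ is the largest $i + 1$ such that $\widetilde{H}_i (K ; F) \neq 0$ for some induced subcomplex $K$ of $L$. It is also the Castelnuovo--Mumford regularity of the Stanley--Reisner ring $F[L]$.
\end{thm}

The Leray number depends on $F$, and it is not known whether its value over one field is bounded by a function of its value over another. The standard source of discrepancies is the class of \emph{pseudomanifolds}. These are the complexes in which every facet has the same number $n$ of vertices and every face with $n - 1$ vertices lies in exactly two facets. The sum of the facets is a cycle mod $2$, so $\lambda_{\FF_2} (L) = n$, but $\lambda_{\QQ} (L)$ can be smaller. For the projective plane the two values are $3$ and $2$. This example underlies the group of Bestvina and Mess~\cite{BesMes} with cohomological dimension $3$ over $\ZZ$ and $2$ over $\QQ$; see also~\cite{Dra} and~\cite{CKV}. As far as we know, no lower bound for $\lambda_{\QQ} (L)$ tending to infinity with $n$ has been available, even for flag pseudomanifolds.

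We prove such a bound, and so settle the question of field dependence for pseudomanifolds and for the larger class of pure complexes without free ridges. We do not settle it for arbitrary complexes. The natural invariant for our argument is
\begin{align*}
	v(L) \defeq \min \{ |\sigma| : \sigma \text{ is a face lying in exactly one facet of } L \},
\end{align*}
which is the \emph{v-number}, in the sense of~\cite{CSTVV}, of the Stanley--Reisner ideal. A conjecture in~\cite{NPV} predicted that $v(L) \leq \lambda_F (L)$ when $L$ is pure. This turned out to be false.

\begin{thm}\label{thm:vfails}
\textup{[Jaramillo--Villarreal \cite{JarVil}; Civan \cite{Civ}]} There is a pure flag complex with $v(L) = 3$ and $\lambda_{\QQ} (L) = 2$. The difference between the v-number and the Leray number is unbounded on the independence complexes of connected graphs.
\end{thm}

In Section~\ref{sec:free} we find an inequality which does hold. If the facets of $L$ have $n$ vertices and the minimal non-faces have at most $t + 1$ vertices, then
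\begin{align*}
	v(L) \leq \frac{n}{2} + 4 \sqrt{t \, n \, \lambda_F (L)}
\end{align*}
for every field $F$. This is Theorem~\ref{thm:main}. A pseudomanifold has $v(L) = n$, and it follows that $\lambda_F (L) \geq \sqrt{n}/8$, and that $\lambda_F (L) \geq n/64$ in the flag case (Corollary~\ref{cor:noridges}). The proof compares two estimates for the number of vertices in a link. The upper estimate, obtained in Section~\ref{sec:faces}, uses polynomial interpolation of truncated Euler characteristics.

Next, suppose that $L$ is flag, and let $\nu$ be the induced matching number of its graph of missing edges. The classical lower bound for the regularity is Katzman's inequality $\lambda_F (L) \geq \nu$ from~\cite{Kat}. In Section~\ref{sec:flag} we show that, in the absence of free ridges, a \emph{small} value of $\nu$ forces the regularity to be almost as large as possible:
\begin{align*}
	\lambda_F (L) \geq n - \nu \big( 88 + 16 \log \log (2n/\nu) \big).
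\end{align*}
This is Theorem~\ref{thm:flag}. Joins of projective planes show that the error term cannot be less than $\nu$.

Finally, in Section~\ref{sec:groups} we turn to groups. Write $\ugd G$ for the least dimension of a classifying space for proper actions of $G$. The Kropholler--Mislin conjecture (see~\cite{KroMis} and~\cite{Mis}) asserts that $\ugd G$ is finite whenever $G$ acts properly on a contractible complex of finite dimension $m$. Applied to free products, it predicts a bound for $\ugd G$ in terms of $m$ alone. Leary and Petrosyan~\cite{LeaPet} used finite extensions of right-angled Coxeter groups to show that $\ugd G$ can be $3/2$ times the virtual cohomological dimension. We prove a linear bound for all such extensions whose nerve is pure and has no free ridges (Corollary~\ref{cor:coxeter}), and extend Theorem~\ref{thm:flag} to groups acting on CAT(0) cube complexes (Theorem~\ref{thm:cube}). The conjecture itself remains open.

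Throughout, simplicial complexes are finite and contain the empty face, and logarithms are to base $2$. We say that $L$ is \emph{pure of rank $n$} if each facet has $n$ vertices. A \emph{ridge} is then a face with $n - 1$ vertices, and it is \emph{free} if it lies in only one facet. Thus $L$ has no free ridges exactly when $v(L) = n$. By a \emph{link of rank $k$} in $L$ we mean the link of a face with $n - k$ vertices. It is pure of rank $k$, its Leray number is at most that of $L$, and it has no free ridges if $L$ has none. Non-faces of a complex are always sets of its vertices. We often use the estimate $\sum_{j \leq m} \binom{N}{j} \leq (eN/m)^m$, valid for $1 \leq m \leq N$.

\section{Face Numbers of Links}\label{sec:faces}

In this section we show that if the Leray number of a pure complex is far below its rank, then some of its links have few vertices. We average face numbers over all links of a given rank, as Nikulin~\cite{Nik} did for the faces of a simple polytope. We then use the fact that a polynomial of low degree with value $1$ at the origin cannot be very small at many integers. The same fact underlies the approximate inclusion-exclusion of Linial and Nisan~\cite{LinNis}. We isolate the numerical part first, since it will be needed again for cube complexes.

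\begin{lem}\label{lem:interp}
Let $J \geq 1$ and $n \geq 2J - 1$ be integers, and let $w_0, \dots, w_n$ be positive real numbers. Suppose that for every integer $k$ with $n - J < k \leq n$ we have
\begin{align}\label{eq:morse}
	\Big| \sum_{j = 0}^{J - 1} (-1)^j \binom{n - j}{n - k} w_{n - j} \Big| \leq \binom{n - J}{n - k} w_{n - J}.
\end{align}
Then
\begin{align*}
	\prod_{k = 1}^{J} \frac{(n - k + 1) \, w_{n - k + 1}}{k \, w_{n - k}} \leq 2^J \binom{n}{J - 1} \binom{n}{J}.
\end{align*}
\end{lem}
\begin{proof}
Put $\phi_j \defeq w_{n - j} / \big( \binom{n}{j} w_n \big)$. The product in the statement telescopes to $1 / \phi_J$. Consider the polynomial
\begin{align*}
	P(x) \defeq \sum_{j = 0}^{J - 1} (-1)^j \phi_j \binom{x}{j}.
\end{align*}
It has degree less than $J$, and $P(0) = \phi_0 = 1$. Since $\binom{n}{j} \binom{n - j}{n - k} = \binom{n}{k} \binom{k}{j}$, dividing~\eqref{eq:morse} by $\binom{n}{k} w_n$ gives
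\begin{align*}
	|P(k)| \leq \binom{k}{J} \phi_J \leq \binom{n}{J} \phi_J \qquad (n - J < k \leq n).
\end{align*}
Lagrange interpolation at these $J$ points yields
\begin{align*}
	1 = P(0) = \sum_{i = 0}^{J - 1} P(n - i) \prod_{\substack{0 \leq l < J \\ l \neq i}} \frac{n - l}{i - l}.
\end{align*}
In the $i$'th product the numerator is at most $n (n - 1) \cdots (n - J + 2)$, and the denominator has absolute value $i! \, (J - 1 - i)!$. The product therefore has absolute value at most $\binom{n}{J - 1} \binom{J - 1}{i}$. Summing over $i$, we find that $1 \leq 2^{J - 1} \binom{n}{J - 1} \binom{n}{J} \phi_J$.
\end{proof}

The hypothesis~\eqref{eq:morse} is supplied by the vanishing of homology in high degrees.

\begin{prop}\label{prop:fewvertices}
Let $L$ be pure of rank $n$, and let $N_k$ be the least number of vertices of a link of rank $k$ in $L$. If $J \geq 1$ and $n \geq \lambda_F (L) + 2J - 1$, then
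\begin{align*}
	\prod_{k = 1}^{J} \frac{N_k}{k} \leq 2^J \binom{n}{J - 1} \binom{n}{J}.
\end{align*}
\end{prop}
\begin{proof}
Let $w_m$ be the number of faces of $L$ with $m$ vertices. Fix $k$ with $n - J < k \leq n$, and let $C_*$ be the direct sum of the augmented chain complexes of $\Lk \tau$ over $F$, where $\tau$ runs over the faces with $n - k$ vertices. The top degree of $C_*$ is $k - 1$. For $0 \leq j \leq k$, a basis of $C_{k - 1 - j}$ is indexed by the pairs of faces $\tau \subseteq \rho$ with $|\tau| = n - k$ and $|\rho| = n - j$. Hence
\begin{align*}
	\dim C_{k - 1 - j} = \binom{n - j}{n - k} w_{n - j}.
\end{align*}
Now $k - J \geq n - 2J + 1 \geq \lambda_F (L)$, so $C_*$ is exact in all degrees $\geq k - J$. Thus we have an exact sequence
\begin{align*}
	0 \to C_{k - 1} \to \dots \to C_{k - J} \to B \to 0
\end{align*}
in which $B$ is a subspace of $C_{k - 1 - J}$. Taking dimensions gives~\eqref{eq:morse}.

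On the other hand, for $1 \leq k \leq n$ the number $(n - k + 1) w_{n - k + 1}$ counts the pairs consisting of a face with $n - k$ vertices and a vertex of its link. It is therefore at least $N_k w_{n - k}$, and Lemma~\ref{lem:interp} finishes the proof.
\end{proof}

\section{Free Faces of Pure Complexes}\label{sec:free}

In this section we prove the inequality for the v-number. To apply Proposition~\ref{prop:fewvertices} we need to know that links have many vertices. We first show that they have many facets.

\begin{lem}\label{lem:manyfacets}
Let $L$ be pure of rank $n$, and suppose that its minimal non-faces have at most $t + 1$ vertices, where $t \geq 1$. Put $r \defeq n - v(L)$. Then every link of rank $k$ in $L$ has at least $(t + 1)^{(k - r)/t}$ facets.
\end{lem}
\begin{proof}
We argue by induction on $k$. There is nothing to prove if $k \leq r$, so let $K = \Lk \tau$ have rank $k > r$. Then $|\tau| < v(L)$, so $K$ has at least two facets. It is therefore not a simplex, and has a minimal non-face $\rho$. Write $|\rho| = s + 1$, where $s \geq 1$.

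The set $\rho \cup \tau$ contains a minimal non-face $\rho'$ of $L$. Then $\rho' \smallsetminus \tau$ is a non-face of $K$ contained in $\rho$, so it equals $\rho$. It follows that $s \leq t$. Each of the $s + 1$ sets $\rho \smallsetminus \{ x \}$ is a face of $K$, and its link in $K$ is a link of rank $k - s$ in $L$. No facet of $K$ contains two of these sets. Hence $K$ has at least
\begin{align*}
	(s + 1) (t + 1)^{(k - s - r)/t}
\end{align*}
facets. Finally, $(t + 1)^{s/t} \leq s + 1$ by Bernoulli's inequality.
\end{proof}

Next, a complex with many facets and small Leray number must have many vertices. The following is the top-dimensional case of Kalai's upper bound theorem for Leray complexes (see~\cite{Kal} and~\cite{AKMM}). We include the short algebraic proof.

\begin{lem}\label{lem:upperbound}
Let $K$ be pure of rank $k \geq 1$, with $N$ vertices and $\lambda_F (K) \leq d$. Then $K$ has at most $\binom{N - k + d}{d}$ facets.
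\end{lem}
\begin{proof}
Extending the field does not change $\lambda_F$, so we may take $F$ to be infinite. The ring $R = F[K]$ has Krull dimension $k$, its multiplicity is the number of facets of $K$, and its regularity is at most $d$ by Theorem~\ref{thm:hochster}. Choose linear forms $\theta_1, \dots, \theta_k$ so that $\theta_i$ avoids each associated prime of $R/(\theta_1, \dots, \theta_{i - 1})$ other than the irrelevant ideal. These form a system of parameters. Factoring out a linear form whose annihilator has finite length does not raise the regularity (see Chapter~4 of~\cite{Eis}). Hence the Artinian ring $\overline{R} = R/(\theta_1, \dots, \theta_k)$ vanishes in degrees above $d$. As it is generated by $N - k$ linear forms, we have
\begin{align*}
	\dim_F \overline{R} \leq \binom{N - k + d}{d}.
\end{align*}
By Nakayama's lemma $R$ is generated by $\dim_F \overline{R}$ homogeneous elements as a module over $F[\theta_1, \dots, \theta_k]$, so its multiplicity is at most $\dim_F \overline{R}$.
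\end{proof}

We can now combine the two estimates.

\begin{thm}\label{thm:main}
Let $L$ be pure of rank $n$, and suppose that its minimal non-faces have at most $t + 1$ vertices, where $t \geq 1$. Then for every field $F$ we have
\begin{align*}
	v(L) \leq \frac{n}{2} + 4 \sqrt{t \, n \, \lambda_F (L)}.
\end{align*}
\end{thm}
\begin{proof}
Put $d \defeq \lambda_F (L)$. If $L$ is a simplex then $v(L) = 0$. Otherwise a minimal non-face induces a sphere, so $d \geq 1$. Put $r \defeq n - v(L)$ and $y \defeq n/(td)$. If $y \leq 64$ then $4 \sqrt{tnd} \geq n/2$ and the inequality is trivial, so we assume that $y > 64$.

Let $J \defeq \lfloor (n - d + 1)/2 \rfloor$. Then $1 \leq (n - d)/2 \leq J \leq n/2$ and $n \geq d + 2J - 1$. Bounding each binomial coefficient in Proposition~\ref{prop:fewvertices} by $2^n$, we obtain
\begin{align}\label{eq:upper}
	\sum_{k = 1}^{J} \log (N_k / k) \leq J + 2n \leq \frac{5n}{2}.
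\end{align}

Now let $k_0 \defeq r + td \log (4y)$. We claim that for $1 \leq k \leq n$,
\begin{align}\label{eq:lower}
	\log (N_k / k) \geq \max \Big( 0, \frac{k - k_0}{td} \Big).
\end{align}
Since $N_k \geq k$, we need only consider $k > k_0$. In this case $x \defeq (k - r)/(td)$ is at least $2$, and in particular $k \geq d$. Applying Lemmas~\ref{lem:manyfacets} and~\ref{lem:upperbound} to a link of rank $k$ with $N_k$ vertices gives
\begin{align*}
	(t + 1)^{xd} \leq \binom{N_k - k + d}{d} \leq \binom{N_k}{d} \leq \Big( \frac{e N_k}{d} \Big)^d.
\end{align*}
We have $(t + 1)^2 \geq 4t$ and $(t + 1)^{x - 2} \geq 2^{x - 2}$, so $(t + 1)^x \geq 2^x t$. Therefore
\begin{align*}
	\frac{N_k}{k} \geq \frac{2^x \, td}{en} \geq \frac{2^x}{4y} = 2^{(k - k_0)/(td)},
\end{align*}
which proves~\eqref{eq:lower}.

The right side of~\eqref{eq:lower} is nondecreasing in $k$, so its sum over $1 \leq k \leq J$ is at least its integral over $[0, J]$. If $J > k_0$ this integral is $(J - k_0)^2/(2td)$. By~\eqref{eq:upper} we conclude that in all cases
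\begin{align*}
	J \leq k_0 + \sqrt{5tnd}.
\end{align*}
For $y \geq 64$ we have $\log (4y) \leq \sqrt{y}$, and so $k_0 \leq r + \sqrt{tnd}$. We also have $d \leq td \leq \sqrt{tnd}/8$. Hence
\begin{align*}
	v(L) = n - r &\leq n - J + (1 + \sqrt{5}) \sqrt{tnd} \\
	             &\leq \frac{n}{2} + \Big( \frac{1}{16} + 1 + \sqrt{5} \Big) \sqrt{tnd},
\end{align*}
and the constant in parentheses is less than $4$.
\end{proof}

\begin{cor}\label{cor:noridges}
Let $L$ be pure of rank $n \geq 1$ with no free ridges, for example a pseudomanifold. Let $t + 1$ be the largest size of a minimal non-face, and let $E$ and $F$ be fields. Then
\begin{align*}
	\lambda_E (L) \leq n \leq 64 \, t \, \lambda_F (L) \leq 64 \, \lambda_F (L)^2.
\end{align*}
In particular, if $L$ is flag then $n \leq 64 \, \lambda_F (L)$.
\end{cor}
\begin{proof}
Note that $L$ is not a simplex, so $t$ is defined. The first inequality holds because $L$ has dimension $n - 1$. The second is Theorem~\ref{thm:main} with $v(L) = n$. For the third, a minimal non-face with $t + 1$ vertices induces a sphere of dimension $t - 1$, so $t \leq \lambda_F (L)$ by Theorem~\ref{thm:hochster}. Flag complexes have $t = 1$.
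\end{proof}

\emph{Remark:} Purity enters in Proposition~\ref{prop:fewvertices}, where every face of every link is counted. A complex with homology mod $p$ in high degree contains a pure subcomplex without free ridges, namely the support of a cycle. However, this subcomplex need not be induced, and we have no control over its Leray number. This is why our argument does not reach arbitrary complexes.

\section{Flag Complexes}\label{sec:flag}

In this section we sharpen Corollary~\ref{cor:noridges} for flag complexes. The gain comes from replacing Lemma~\ref{lem:upperbound} by a bound in terms of the following invariant.

\begin{definition}\label{def:nu}
Let $L$ be a flag complex, and let $\Gamma$ be the graph on the vertices of $L$ whose edges are the pairs that are not faces. An \emph{induced matching} of $\Gamma$ is a set of pairwise disjoint edges, no two of which are joined by an edge. We write $\nu (L)$ for the largest number of edges in an induced matching.
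\end{definition}

Equivalently, $\nu (L)$ is the largest $m$ such that the join of $m$ copies of $S^0$ is an induced subcomplex of $L$. Thus $\nu (L) \leq 1$ exactly when $L$ has no induced $4$-cycle. Links in a flag complex are induced subcomplexes, so they are flag and $\nu$ does not increase on passing to them. If $L$ is pure of rank $n \geq 1$ with no free ridges, then $1 \leq \nu (L) \leq n$.

The next lemma is essentially due to Balas and Yu~\cite{BalYu}.

\begin{lem}\label{lem:balasyu}
Let $\nu \geq 1$ be an integer, and let $K$ be a flag complex with $N \geq 2\nu$ vertices and $\nu (K) \leq \nu$. Then $K$ has at most $(eN/2\nu)^{2\nu}$ facets.
\end{lem}
\begin{proof}
For a graph $\Gamma$, let $a(\Gamma)$ be the number of maximal independent sets and $b(\Gamma)$ the number of induced matchings, including the empty one. We show that $a(\Gamma) \leq b(\Gamma)$ by induction on the number of vertices. Both are $1$ for the empty graph. Otherwise fix a vertex $x$. For each neighbor $y$ of $x$, let $\Gamma_y$ be obtained by deleting $x$, $y$ and all their neighbors. Then
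\begin{align*}
	b(\Gamma) = b(\Gamma - x) + \sum_y b(\Gamma_y).
\end{align*}
The map $I \mapsto I \smallsetminus \{ x \}$ is injective on the maximal independent sets of $\Gamma$. Suppose that $I \smallsetminus \{ x \}$ is not maximal in $\Gamma - x$. Then $x \in I$, and there is a vertex $y \notin I$ whose only neighbor in $I$ is $x$. In this case $I \smallsetminus \{ x \}$ is a maximal independent set of $\Gamma_y$. Hence $a(\Gamma) \leq a(\Gamma - x) + \sum_y a(\Gamma_y)$, which completes the induction.

Now take $\Gamma$ to be the graph of Definition~\ref{def:nu} for $K$. Its maximal independent sets are the facets of $K$. An induced matching is determined by its set of vertices, so $b(\Gamma) \leq \sum_{j \leq 2\nu} \binom{N}{j}$.
\end{proof}

It follows that the number of vertices grows doubly exponentially with the rank. For complexes with no induced $4$-cycle, growth of this kind was found by Dao, Huneke and Schweig~\cite{DHS}.

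\begin{lem}\label{lem:doubleexp}
Let $\nu \geq 1$ and $i \geq 0$ be integers. Let $K$ be a flag complex which is pure of rank $k \geq (20 + 4i) \nu$, has no free ridges, and satisfies $\nu (K) \leq \nu$. If $K$ has $N$ vertices then $\log (N/k) \geq 5 \cdot 2^i$.
\end{lem}
\begin{proof}
For a link $K'$ in $K$, define $u(K')$ by requiring that $K'$ have $2^{2 \nu u(K')}$ facets. Let $u_m$ be the least value of $u$ on the links of rank $m$. Lemma~\ref{lem:manyfacets}, with $t = 1$ and $r = 0$, gives $u_m \geq m/2\nu$.

Let $K'$ be a link of rank $m \geq 20 \nu$ with $N'$ vertices, and put $u = u(K')$. Then $u \geq 10$, so that $2^{u/2} \geq eu$. Lemma~\ref{lem:balasyu} gives $N' \geq 2\nu \, 2^u / e$, and $m \leq 2 \nu u$. Hence
\begin{align}\label{eq:ratio}
	\frac{N'}{m} \geq \frac{2^u}{eu} \geq 2^{u/2}.
\end{align}
Counting the pairs consisting of a facet of $K'$ and one of its vertices, we find that $m \, 2^{2 \nu u} \geq N' \, 2^{2 \nu u_{m - 1}}$. Together with~\eqref{eq:ratio} this gives $u \geq u_{m - 1} + u/4\nu$, and therefore
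\begin{align*}
	u_m \geq \Big( 1 + \frac{1}{4\nu} \Big) u_{m - 1} \qquad (20 \nu \leq m \leq k).
\end{align*}
Since $(1 + 1/4\nu)^{4\nu} \geq 2$ and $u_{20\nu} \geq 10$, we obtain $u(K) \geq 10 \cdot 2^i$. Now apply~\eqref{eq:ratio} to $K$ itself.
\end{proof}

Next we record how far one must go for this growth to overtake the bound of Section~\ref{sec:faces}. The factor $4^J$ below leaves room for the cubical case.

\begin{lem}\label{lem:threshold}
Let $1 \leq \nu \leq n$ be integers. There is an integer $J \geq 1$ with
\begin{align*}
	2J \leq \nu \big( 88 + 16 \log \log (2n/\nu) \big)
\end{align*}
which has the following property. Suppose that $J \leq n$, and that for each $1 \leq k \leq J$ we are given a flag complex $K_k$ which is pure of rank $k$, has no free ridges, and satisfies $\nu (K_k) \leq \nu$. If $K_k$ has $N_k$ vertices, then
\begin{align*}
	\prod_{k = 1}^{J} \frac{N_k}{k} > 4^J \binom{n}{J - 1} \binom{n}{J}.
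\end{align*}
\end{lem}
\begin{proof}
Put $\ell \defeq \log (2n/\nu) \geq 1$, and take
\begin{align*}
	i \defeq \lceil 2 \log \ell \rceil + 4, \qquad J \defeq (24 + 4i) \nu.
\end{align*}
The bound on $2J$ holds because $i \leq 2 \log \ell + 5$. Every factor on the left side is at least $1$, and Lemma~\ref{lem:doubleexp} applies to the last $4\nu$ of them. Thus the logarithm of the left side is at least $20 \nu \, 2^i$. Both binomial coefficients are at most $(en/J)^J$, so the logarithm of the right side is at most
\begin{align*}
	2J \log (2en/J) \leq 2J \ell = (48 + 8i) \nu \ell.
\end{align*}
Finally, $48 + 8i \leq 60 \cdot 2^{i/2}$ and $\ell \leq 2^{i/2}/4$, so this is at most $15 \nu \, 2^i$.
\end{proof}

\begin{thm}\label{thm:flag}
Let $L$ be a flag complex which is pure of rank $n \geq 1$ and has no free ridges, and put $\nu \defeq \nu (L)$. Then for every field $F$ we have
\begin{align*}
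	\lambda_F (L) \geq n - \nu \big( 88 + 16 \log \log (2n/\nu) \big).
\end{align*}
\end{thm}
\begin{proof}
Let $J$ be given by Lemma~\ref{lem:threshold}, and suppose that $n \geq \lambda_F (L) + 2J - 1$. Then $J \leq n$, and we may take $K_k$ to be a link of rank $k$ in $L$ with the fewest vertices. The conclusion of the lemma contradicts Proposition~\ref{prop:fewvertices}. Hence $\lambda_F (L) > n - 2J$.
\end{proof}

\emph{Remark:} The projective plane has a flag triangulation $P$ with no induced $4$-cycle (see~\cite{PrzSwi}). It has rank $3$, with $\nu (P) = 1$ and $\lambda_{\QQ} (P) = 2$. All three invariants are additive under joins, so the join of $m$ copies of $P$ is a flag pseudomanifold with
\begin{align*}
	n - \lambda_{\QQ} = \nu = m.
\end{align*}
Thus the error term in Theorem~\ref{thm:flag} is optimal up to the factor in parentheses. We do not know whether that factor can be replaced by a constant.

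\section{Rational Dimensions of Groups}\label{sec:groups}

In this section we apply the preceding results to groups. We write $\cd_{\QQ} G$ for the rational cohomological dimension of $G$. If $G$ acts properly on a contractible complex of dimension $m$, then the rational cellular chains form a projective resolution of $\QQ$, so $\cd_{\QQ} G \leq m$. Hence an upper bound for $\ugd G$ in terms of $\cd_{\QQ} G$ is a bound of the kind predicted by the Kropholler--Mislin conjecture. We will use the standard fact that a CAT(0) cube complex on which $G$ acts properly is a classifying space for proper actions.

\subsection{Right-Angled Coxeter Groups}\label{subsec:coxeter}

Let $L$ be a flag complex with vertex set $V$, and let $W_L$ be the associated right-angled Coxeter group. Let $Z_L$ be the union of those faces of the cube $[-1, 1]^V$ whose set of free coordinates is a face of $L$. The universal cover of $Z_L$ is the Davis complex of $W_L$, which is CAT(0), and $\pi_1 Z_L$ is the commutator subgroup of $W_L$ (see Chapter~1 of~\cite{Dav}). Moreover, by the stable splitting of~\cite{BBCG} we have
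\begin{align}\label{eq:splitting}
	H_{i + 1} (Z_L ; \QQ) \cong \bigoplus_{U \subseteq V} \widetilde{H}_i (L_U ; \QQ),
\end{align}
where $L_U$ is the subcomplex induced on $U$.

\begin{cor}\label{cor:coxeter}
Let $L$ be a flag complex which is pure of rank $n \geq 1$ and has no free ridges. Let a finite group $Q$ act simplicially on $L$, and put $G \defeq W_L \rtimes Q$. Then
\begin{align*}
	\ugd G \leq n \leq 64 \cd_{\QQ} G.
\end{align*}
\end{cor}
\begin{proof}
The group $G$ acts properly on the Davis complex, which has dimension $n$. This gives the first inequality. Since $Z_L$ is aspherical, \eqref{eq:splitting} and Theorem~\ref{thm:hochster} show that
\begin{align*}
	\lambda_{\QQ} (L) \leq \cd_{\QQ} (\pi_1 Z_L) \leq \cd_{\QQ} G.
\end{align*}
The second inequality now follows from Corollary~\ref{cor:noridges}.
\end{proof}

\subsection{Cube Complexes}\label{subsec:cube}

For a general cube complex there is no splitting like~\eqref{eq:splitting}, and the homology of a link need not be visible in the group. We therefore return to Lemma~\ref{lem:interp}, using intersections of hyperplanes in place of links, and von Neumann dimension in place of ordinary dimension.

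We need the following facts. In a CAT(0) cube complex each hyperplane is convex, and a cube of dimension $m$ meets exactly $m$ hyperplanes, in its $m$ midcubes (see~\cite{Sag}). Modules over the group von Neumann algebra $\mathcal{N} (G)$ have a nonnegative dimension which is additive in short exact sequences. If $S \leq G$ is finite and $\epsilon$ is a one-dimensional representation of $S$, then $\mathcal{N} (G) \otimes_{\CC S} \epsilon$ has dimension $1/|S|$ (see Chapter~6 of~\cite{Luc}).

\begin{thm}\label{thm:cube}
Let $G$ act properly and cocompactly by automorphisms on a CAT(0) cube complex $X$. Suppose that every maximal cube has dimension $n \geq 1$, and that every $(n - 1)$-cube lies in at least two $n$-cubes. Let $\nu$ be the largest value of $\nu (\Lk x)$ over the vertices $x$ of $X$. Then
\begin{align*}
	n \geq \ugd G \geq \cd_{\QQ} G \geq n - \nu \big( 88 + 16 \log \log (2n/\nu) \big).
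\end{align*}
\end{thm}
\begin{proof}
Only the last inequality requires proof. The complex $X$ is locally finite. The link of an $(n - k)$-cube is a link of rank $k$ in the link of any of its vertices. It is therefore flag and pure of rank $k$, has no free ridges, and has induced matching number at most $\nu$. For $1 \leq k \leq n$, let $N_k$ be the least number of vertices of such a link. Put $d \defeq \cd_{\QQ} G$, let $J$ be given by Lemma~\ref{lem:threshold}, and suppose for a contradiction that $n \geq d + 2J - 1$.

If $\Omega$ is a $G$-set with finite stabilizers and finitely many orbits, we call $\sum 1/|G_{\omega}|$ its \emph{mass}, the sum being over orbit representatives. By the orbit-stabilizer theorem, if $\Omega' \to \Omega$ is a $G$-map with finite fibers, then the mass of $\Omega'$ is obtained by weighting each term of this sum by the size of the fiber over $\omega$. Let $w_m$ be the mass of the set of $m$-cubes of $X$.

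Fix $k$ with $n - J < k \leq n$. For each set of $n - k$ hyperplanes having a common point, take their intersection, and let $X_k$ be the disjoint union of these spaces. (For $k = n$ this is $X$.) Each component of $X_k$ is convex in $X$, hence contractible, and has a cell structure given by its intersections with cubes. The $(k - j)$-cells of $X_k$ correspond to the pairs consisting of an $(n - j)$-cube and a set of $n - k$ of the hyperplanes which meet it. The set of these cells therefore has mass $\binom{n - j}{n - k} w_{n - j}$.

The cellular chain groups $C_* (X_k ; \CC)$ are finite sums of modules induced from orientation characters of finite cell stabilizers. They form a projective resolution of $H_0 (X_k ; \CC)$, which is a direct sum of modules $\CC [G/H]$. Each of these has projective dimension at most $\cd_{\QQ} H \leq d$. Hence the complex
\begin{align*}
	D_* \defeq \mathcal{N} (G) \otimes_{\CC G} C_* (X_k ; \CC)
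\end{align*}
is exact in degrees above $d$, and $D_{k - j}$ has dimension $\binom{n - j}{n - k} w_{n - j}$. Since $k - J + 1 > d$, there is an exact sequence
\begin{align*}
	0 \to D_k \to \dots \to D_{k - J + 1} \to B \to 0
\end{align*}
with $B$ a submodule of $D_{k - J}$. Taking dimensions gives~\eqref{eq:morse}.

Finally, for $1 \leq k \leq n$ consider the pairs consisting of an $(n - k + 1)$-cube and one of its $2(n - k + 1)$ faces of codimension one. Computing the mass of this set in two ways gives
\begin{align*}
	2 (n - k + 1) \, w_{n - k + 1} \geq N_k \, w_{n - k}.
\end{align*}
Lemma~\ref{lem:interp} now yields
\begin{align*}
	\prod_{k = 1}^{J} \frac{N_k}{k} \leq 4^J \binom{n}{J - 1} \binom{n}{J},
\end{align*}
contrary to Lemma~\ref{lem:threshold}. Hence $d > n - 2J$.
\end{proof}

\begin{cor}\label{cor:nosquare}
In the situation of Theorem~\ref{thm:cube}, suppose that no vertex link contains an induced $4$-cycle. Then
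\begin{align*}
	\cd_{\QQ} G \geq n - 88 - 16 \log \log (2n).
\end{align*}
In particular, the ratio of $\cd_{\QQ} G$ to $\ugd G$ tends to $1$ as $n \to \infty$, uniformly over such groups.
\end{cor}

\emph{Remark:} Groups satisfying the hypotheses of Corollary~\ref{cor:nosquare} exist for every $n$. Januszkiewicz and \'Swi\k{a}tkowski~\cite{JanSwi} constructed flag pseudomanifolds with no induced $4$-cycle in all dimensions, and the corresponding Coxeter groups act on their Davis complexes as required.

\end{document}
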